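\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\cY}{\check Y}
\newcommand{\cZ}{\check Z}
\newcommand{\cL}{\check L}
\newcommand{\cH}{\check H}
\newcommand{\cP}{\check{\mathbb{P}}}
\newcommand{\half}{\tfrac12}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}

\title{Inverting the Ray--Knight identity by lack of memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sabot and Tarr\`es showed that a magnetized, reversed vertex-reinforced jump
process inverts the generalized second Ray--Knight theorem. We give an
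elementary proof of their result, which rests on a computation for a single
jump. When their process is started from a shifted free field, each of its steps
is a step of the ordinary Markov jump process, and the field left over is again
of the same type. The Ray--Knight identity is obtained along with its inversion,
and the same lemma covers the generalized first Ray--Knight theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite connected graph $G=(V,E)$ with no loops. Each edge $\{i,j\}$
carries a conductance $W_{ij}=W_{ji}>0$. We put $W_{ij}=0$ for the other pairs,
and
\[
W_i=\sum_{j\in V}W_{ij},\qquad
\Ec(f,f)=\sum_{\{i,j\}\in E}W_{ij}(f_i-f_j)^2 .
\]
Fix $x_0\in V$ and write $U=V\setminus\{x_0\}$. Under $P^{G,U}$, let $\phi$ be
the Gaussian free field pinned at $x_0$: thus $\phi_{x_0}=0$, and
$(\phi_x)_{x\in U}$ has density $Ce^{-\Ec(\phi,\phi)/2}$, with $C$ a normalizing
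constant. Under $\P_z$, let $X$ be the Markov jump process with rates $W_{ij}$
issued from $z$, and set
\[
\ell_x(t)=\int_0^t\ind_{\{X_s=x\}}\,ds,\qquad
\tau_u=\inf\{t\ge0:\ \ell_{x_0}(t)>u\}.
\]
Products, squares and square roots of vectors are taken coordinatewise.

\begin{theorem}[Generalized second Ray--Knight theorem, \cite{ekmrs}]\label{rk}
Let $u>0$. Under $\P_{x_0}\otimes P^{G,U}$, the field
\begin{equation}\label{Phi}
\Phi=\sqrt{\phi^2+2\ell(\tau_u)}
\end{equation}
is distributed as $|\phi+\sqrt{2u}|$.
\end{theorem}

See \cite{mr,sznitman} for background, and \cite{bhs} for a short proof by
integration by parts. To invert this identity is to describe the law of $X$ and
$\phi$ given $\Phi$. This was done by Sabot and Tarr\`es \cite{st}, and their
theorem is the subject of the present note. Their process was interpreted in
terms of loop soups and random currents in \cite{lw}, and extended to the signed
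field in \cite{lst19}. Related inversions are known on the line \cite{lst21}, on
metric graphs \cite{aidekon}, and on trees for loop soups of any intensity
\cite{lz}.

We recall the process. For $r\in[0,\infty)^V$, let $\langle\cdot\rangle_r$ be
the Ising measure on $\{\sigma\in\{-1,+1\}^V:\sigma_{x_0}=+1\}$ with
interactions $W_{ij}r_ir_j$. Given $\Phi\in(0,\infty)^V$ and $z\in V$, let
$\cP_{\Phi,z}$ be the law of the process $\cY$ which starts at $z$ and, at time
$s$, jumps from $i$ to $j$ at rate
\begin{equation}\label{rates}
W_{ij}\,\cL_j(s)\,
\frac{\langle\sigma_j\rangle_{\cL(s)}}{\langle\sigma_i\rangle_{\cL(s)}},
\qquad\text{where}\quad
\cL_x(s)=\Phi_x-\int_0^s\ind_{\{\cY_{s'}=x\}}\,ds'.
\end{equation}
It is stopped at the first time $S$ at which a coordinate of $\cL$ vanishes. It
would also be stopped if its jumps accumulated, but this does not happen.

\begin{lemma}[\cite{st}]\label{end}
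For all $\Phi\in(0,\infty)^V$ and $z\in V$, $\cP_{\Phi,z}$-almost surely, the
process $\cY$ makes finitely many jumps, $S<\infty$ and $\cY_S=x_0$.
\end{lemma}

The path of $X$ is recovered after a change of clock. Put
\[
D(s)=\half\sum_{x\in V}\bigl(\Phi_x^2-\cL_x(s)^2\bigr),\qquad
\cZ_{D(s)}=\cY_s,\qquad A(D(s))=\half\cL(s)^2,\qquad T=D(S).
\]
We call $A$ the \emph{reserve}. While $\cY$ stays at $i$, only the term $x=i$ of
$D$ varies. Hence $A_x(t)$ equals $\half\Phi_x^2$ minus the time spent at $x$ by
$\cZ$ before $t$.

\begin{theorem}[Sabot and Tarr\`es \cite{st}]\label{inv}
Let $u>0$ and define $\Phi$ by \eqref{Phi}. Under $\P_{x_0}\otimes P^{G,U}$, the
conditional law of $\bigl((X_t)_{t\le\tau_u},\phi\bigr)$ given $\Phi$ is the law
of
\[
\bigl((\cZ_t)_{t\le T},\ \sigma\cL(S)\bigr),
\]
where $\cY$ has law $\cP_{\Phi,x_0}$ and, given $\cY$, the spins $\sigma$ have
law $\langle\cdot\rangle_{\cL(S)}$.
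\end{theorem}

\begin{remark}
This is the pathwise statement \cite[Theorem~5]{st} (we follow the numbering of
the arXiv version). It contains \cite[Theorem~2]{st}: given $\Phi$, the pair
$(\ell(\tau_u),\phi)$ is distributed as
$\bigl(\half(\Phi^2-\cL(S)^2),\sigma\cL(S)\bigr)$.
\end{remark}

The proof in \cite{st} constructs a family of signed martingales of $X$ and
shows that they are uniformly integrable. It deduces Theorem~\ref{rk} by
optional stopping and a cancellation of signs, identifies the sum of the
martingales with the density of $\cZ$ on path space, and then conditions on
$\Phi$.

We go in the other direction. We start $\cZ$ from a \emph{random} reserve, and
check on one jump that it moves like $X$ and that the law of the reserve keeps
its form (Lemma~\ref{key}). This needs no martingale, no integrability estimate
and no density on path space. Neither Theorem~\ref{rk} nor Lemma~\ref{end} is
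used: $\cZ$ ends at $x_0$ because $X$ does.

Several ingredients are borrowed. The decomposition of the field according to
its signs is that of \cite{st}. The function $p_i$ below is, up to a factor
constant in time, the one that defines the martingale $N^\Phi$ of \cite{st}. The
derivative \eqref{der} occurs in the proof of \cite[Lemma~5]{st}, and is akin to
the integration by parts of \cite{bhs}. Lemma~\ref{key} is an intertwining
relation in the sense of Rogers and Pitman \cite{rp}, although we do not need
their theorem. What we add is the observation that this one-step relation holds
and gives everything else.

Section~\ref{s:main} contains the whole proof of Theorems~\ref{rk}
and~\ref{inv}. Lemma~\ref{end} is proved in Section~\ref{s:end}, and
Section~\ref{s:first} treats the first Ray--Knight theorem.

\section{A direct proof of Theorems \ref{rk} and \ref{inv}}\label{s:main}

\subsection{The first jump}
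For $i\in V$ and $r\in[0,\infty)^V$, let
\[
m_i(r)=\sum_{\sigma:\,\sigma_{x_0}=+1}\sigma_i
\exp\Bigl(\sum_{\{x,y\}\in E}W_{xy}r_xr_y\sigma_x\sigma_y\Bigr),
\]
so that $\langle\sigma_i\rangle_r=m_i(r)/m_{x_0}(r)$. We recall why $m_i>0$ on
$(0,\infty)^V$, which is the first Griffiths inequality. Expand the exponential.
Every monomial in the spins sums to $0$ or to $2^{|U|}$, so $m_i$ is a power
series in $r$ with nonnegative coefficients, and the edges of a self-avoiding
path from $x_0$ to $i$ give a nonzero term.

Since $\sigma_i^2=1$,
\begin{equation}\label{der}
\frac{\partial m_i}{\partial r_i}(r)=\sum_{j\in V}W_{ij}\,r_j\,m_j(r).
\end{equation}
By \eqref{rates}, the total rate at which $\cY$ leaves $i$ is therefore
$\partial\log m_i/\partial r_i$, evaluated at $\cL$. Start $\cY$ at $i$ with
$\cL(0)=r$, and let $r'$ be $r$ with its $i$th coordinate lowered to
$r_i'\in(0,r_i)$. As $\cL_i$ decreases at unit speed, integrating the rate gives
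\begin{align}
\cP_{r,i}(\text{no jump before $\cL_i$ reaches $r_i'$})
&=\frac{m_i(r')}{m_i(r)},\label{Yhold}\\
\cP_{r,i}(\text{first jump to $j$, when }\cL_i\in dr_i')
&=W_{ij}\,r_j\,\frac{m_j(r')}{m_i(r)}\,dr_i'.\label{Yjump}
\end{align}
By continuity, \eqref{Yhold} also holds for $r_i'=0$.

We rewrite these formulas for $\cZ$. With $a=\half r^2$, define
\begin{equation}\label{p}
p_i(a)=C\,e^{-\sum_xW_xa_x}\,\frac{m_i(r)}{\prod_{x\ne i}r_x},
\end{equation}
which makes sense even if $a_i=0$. Let $e_i$ be the indicator function of
$\{i\}$. After $\cZ$ has stayed at $i$ for a time $t$, the reserve is
$a'=a-te_i=\half r'^2$, so $|dr_i'|=dt/r_i'$. For $j\neq i$, we read from
\eqref{p} that
\[
\frac{p_i(a')}{p_i(a)}=e^{W_it}\,\frac{m_i(r')}{m_i(r)},\qquad
\frac{p_j(a')}{p_i(a)}=e^{W_it}\,\frac{r_j}{r_i'}\,\frac{m_j(r')}{m_i(r)}.
\]
Hence \eqref{Yhold} and \eqref{Yjump} become
\begin{align}
\cP_{r,i}(\text{$\cZ$ does not jump before time $t$})
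&=e^{-W_it}\,\frac{p_i(a-te_i)}{p_i(a)},&&t\le a_i,\label{Zhold}\\
\cP_{r,i}(\text{$\cZ$ first jumps to $j$, at a time in $dt$})
&=W_{ij}e^{-W_it}\,\frac{p_j(a-te_i)}{p_i(a)}\,dt,&&t<a_i.\label{Zjump}
\end{align}

\subsection{A random reserve}
For $u>0$ and $i\in V$, and also for $u=0$ and $i=x_0$, let
\[
\mu_{i,u}(da)=p_i(a)\,\delta_u(da_{x_0})\prod_{x\in U}\ind_{\{a_x>0\}}\,da_x .
\]

\begin{lemma}\label{gauss}
Let $b=\sqrt{2u}$ and $\psi=\phi+b$.
\begin{enumerate}
\item[(i)] The measure $\mu_{x_0,u}$ is the law of $\half\psi^2$ under
$P^{G,U}$. For $u>0$, the measure $\mu_{i,u}$ is the image of
$(1+\phi_i/b)P^{G,U}$ by $\half\psi^2$. In particular, every $\mu_{i,u}$ is a
probability measure.
\item[(ii)] Under $P^{G,U}$ and given $|\psi|=r$, the field $\psi$ is
distributed as $\sigma r$, with $\sigma$ of law $\langle\cdot\rangle_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a constant does not change $\Ec$, so $(\psi_x)_{x\in U}$ has density
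$Ce^{-\Ec(\psi,\psi)/2}$, while $\psi_{x_0}=b$. Write $\psi=\sigma r$ with
$r=|\psi|$ and $\sigma_{x_0}=+1$, and put $a=\half r^2$. Expanding the squares
in $\Ec$, we find that $(\sigma,a)$ has law
\[
C\exp\Bigl(-\sum_xW_xa_x+\sum_{\{x,y\}\in E}W_{xy}r_xr_y\sigma_x\sigma_y\Bigr)
\,\delta_u(da_{x_0})\prod_{x\in U}\frac{da_x}{r_x}.
\]
This gives (ii). Summing over $\sigma$ gives $\mu_{x_0,u}$. Summing after
multiplication by $1+\phi_i/b=\sigma_ir_i/r_{x_0}$ gives $\mu_{i,u}$, which is
nonnegative because $m_i\ge0$, and has mass one because $\phi_i$ is centered.
\end{proof}

By the \emph{first step} of a stopped jump process we mean the pair (time,
position) at its first jump, or at its final time if it does not jump.

\begin{lemma}[Lack of memory]\label{key}
Let $u>0$ and $i\in V$. Start $\cZ$ at $i$ with a random reserve $A(0)$ of law
$\mu_{i,u}$. Then the first step $(\theta,\cZ_\theta)$ of $\cZ$ is distributed
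as the first step of $(X_t)_{t\le\tau_u}$ under $\P_i$. Given that it equals
$(t,j)$, the reserve $A(\theta)$ has law $\mu_{j,v}$, where
$v=u-t\ind_{\{i=x_0\}}$.
\end{lemma}

\begin{proof}
Take $t>0$, with $t<u$ if $i=x_0$, and multiply \eqref{Zjump} by
$\mu_{i,u}(da)$. The factor $p_i(a)$ cancels. The translation
$a\mapsto a'=a-te_i$ maps $\{a\in(0,\infty)^V:a_{x_0}=u,\ a_i>t\}$ onto
$\{a'\in(0,\infty)^V:a'_{x_0}=v\}$, and it preserves $\prod_{x\in U}da_x$.
Therefore, for $j\ne i$,
\begin{equation}\label{step}
\P\bigl(\theta\in dt,\ \cZ_\theta=j,\ A(\theta)\in da'\bigr)
=W_{ij}e^{-W_it}\,dt\ \mu_{j,v}(da').
\end{equation}
If $i=x_0$, then \eqref{Zhold} with $t=u$ gives in the same way
\begin{equation}\label{last}
\P\bigl(\theta=u,\ \cZ_\theta=x_0,\ A(\theta)\in da'\bigr)
=e^{-W_{x_0}u}\ \mu_{x_0,0}(da').
\end{equation}
On the right-hand sides, the first factors make up the law of the first step of
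$(X_t)_{t\le\tau_u}$, and the second factors are probability measures. So the
outcomes \eqref{step} and \eqref{last} have total probability one, and the lemma
follows.
\end{proof}

\subsection{Proof of Theorems \ref{rk} and \ref{inv}}\label{ss:proof}
Let $\Psi$ be distributed as $|\phi+\sqrt{2u}|$ and, given $\Psi$, let $\cY$
have law $\cP_{\Psi,x_0}$. Then $A(0)=\half\Psi^2$ has law $\mu_{x_0,u}$. We
claim that, for every $n\ge0$:
\begin{quote}
The path of $\cZ$ up to its $n$th jump (the whole path, if it has fewer jumps)
is distributed as the corresponding part of $(X_t)_{t\le\tau_u}$. Given this
path, the reserve at its end has law $\mu_{j,v}$, where $j$ is its endpoint and
$u-v$ is the time it has spent at $x_0$.
\end{quote}
This holds for $n=0$. Assume it for some $n$. If $v=0$, both processes have
stopped. If $v>0$, then $X$ starts afresh from $j$, to be stopped after a
further time $v$ at $x_0$. The process $\cZ$ starts afresh from $j$ with its
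current reserve, since its rates depend only on its position and its reserve.
Lemma~\ref{key}, applied to $\mu_{j,v}$, then gives the claim for $n+1$.

Almost surely, $X$ reaches time $\tau_u$ after finitely many jumps, and then
$(j,v)=(x_0,0)$. By the claim, $(\cZ_t)_{t\le T}$ is thus distributed as
$(X_t)_{t\le\tau_u}$, and $A(T)=\half\cL(S)^2$ is independent of it with law
$\mu_{x_0,0}$. By Lemma~\ref{gauss} with $b=0$, the field $\cL(S)$ has the law
of $|\phi|$, and the spins $\sigma$ restore the signs:
\[
\bigl((\cZ_t)_{t\le T},\ \sigma\cL(S)\bigr)\law
\bigl((X_t)_{t\le\tau_u},\ \phi\bigr).
\]
Now $\Psi^2$ is $\cL(S)^2$ plus twice the local time of $\cZ$. So $\Psi$ is the
same function of the pair on the left as $\Phi$ is of the pair on the right,
whence
\[
\bigl(\Psi,\ (\cZ_t)_{t\le T},\ \sigma\cL(S)\bigr)\law
\bigl(\Phi,\ (X_t)_{t\le\tau_u},\ \phi\bigr).
\]
Comparing the first components proves Theorem~\ref{rk}. Conditioning on them
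proves Theorem~\ref{inv}.\qed

\section{Proof of Lemma \ref{end}}\label{s:end}

For $z=x_0$ and almost every $\Phi$, the lemma is contained in
Section~\ref{ss:proof}, and Theorem~\ref{inv} needs no more. The following
argument covers all initial conditions.

Since $\sum_x\cL_x$ decreases at unit speed, $S\le\|\Phi\|_1=\sum_x\Phi_x$. Put
$y_0=z$. Multiplying $n$ instances of \eqref{Yjump}, we see that the probability
that the first $n$ jumps of $\cY$ lead to $y_1,\dots,y_n$, at times
$s_1<\dots<s_n$, is
\[
\frac{m_{y_n}(\cL(s_n))}{m_z(\Phi)}
\prod_{k=1}^nW_{y_{k-1}y_k}\,\cL_{y_k}(s_k)\,ds_k .
\]
For $0\le r\le\Phi$ we have $m_j(r)\le m_{x_0}(r)\le m_{x_0}(\Phi)$, because the
power series $m_{x_0}$ has nonnegative coefficients. With
$K=\max_i\sum_jW_{ij}\Phi_j$, it follows that
\[
\cP_{\Phi,z}(\text{at least $n$ jumps})\le
\frac{m_{x_0}(\Phi)}{m_z(\Phi)}\,\frac{(K\|\Phi\|_1)^n}{n!}
\ \longrightarrow\ 0\qquad(n\to\infty).
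\]
So there are finitely many jumps. Finally, as observed in \cite{st}, if
$i\ne x_0$ and $r_i'=0$ then flipping $\sigma_i$ shows that $m_i(r')=0$. By
\eqref{Yhold}, each stay at such a vertex ends with a jump before $\cL_i$
vanishes. The last stay is therefore at $x_0$.\qed

\section{The first Ray--Knight theorem and its inversion}\label{s:first}

Let $H$ and $\cH$ be the hitting times of $x_0$ by $X$ and by $\cZ$. Part (i)
below is the generalized first Ray--Knight theorem, see \cite{mr,sznitman}, and
part (ii) is \cite[Theorems~7 and~8]{st}.

\begin{theorem}\label{first}
Let $z\in V$ and $b>0$. Under $\P_z\otimes P^{G,U}$, set
$\Phi=\sqrt{(\phi+b)^2+2\ell(H)}$.
\begin{enumerate}
\item[(i)] The law of $\Phi$ is the image of $(1+\phi_z/b)P^{G,U}$ by
$|\phi+b|$.
\item[(ii)] Given $\Phi$, the pair $\bigl((X_t)_{t\le H},\phi+b\bigr)$ is
distributed as $\bigl((\cZ_t)_{t\le\cH},\sigma\rho\bigr)$, where $\cY$ has law
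$\cP_{\Phi,z}$, $\rho=\sqrt{2A(\cH)}$ and, given $\cY$, the spins $\sigma$ have
law $\langle\cdot\rangle_\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $u=b^2/2$, and start $\cZ$ at $z$ with a reserve $A(0)=\half\Psi^2$ of law
$\mu_{z,u}$, where $\Psi\ge0$. Iterate Lemma~\ref{key} as in
Section~\ref{ss:proof}, this time until the first visit to $x_0$. No time is
spent at $x_0$ before that visit, so $v=u$ throughout, and $X$ gets there after
finitely many jumps. Hence $(\cZ_t)_{t\le\cH}$ is distributed as
$(X_t)_{t\le H}$, and $A(\cH)$ is independent of it with law $\mu_{x_0,u}$. By
Lemma~\ref{gauss},
\[
\bigl((\cZ_t)_{t\le\cH},\ \sigma\rho\bigr)\law
\bigl((X_t)_{t\le H},\ \phi+b\bigr).
\]
Once more, $\Psi$ and $\Phi$ are the same function of these two pairs. Their
laws agree, which is (i) by Lemma~\ref{gauss}, and conditioning on them gives
(ii).
\end{proof}

\end{document}
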